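# Exact Lower Bounds on the Specific Heat of an Ultracold Fermi Gas from Pairing Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact lower bounds on the specific heat $C_V$ of a spin-balanced Fermi gas in the BCS-BEC crossover region. Using the theory of Nozières and Schmitt-Rink, van Wyk *et al.* attributed the enhancement of $C_V$ in a unitary gas to the growth of metastable preformed pairs. We prove, without approximation, that a growth of the pair population on cooling forces a minimum specific heat. The main bound has the form of the relative entropy of an ideal Bose gas, although the pairs need not be stable. It holds at every interaction strength, above and below the superfluid transition temperature $T_{\rm c}$, and in a trap. Its constant is independent of the cutoff and cannot be increased in general. A second bound holds at each temperature separately. As a consequence, we obtain the Josephson inequality $3\nu\ge2-\alpha$ for a Fermi gas. At unitarity, scale invariance then gives $\nu\ge2/3$ for the pair correlation length, within one percent of the XY value.

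## 1 Introduction

In an ultracold Fermi gas, a Feshbach resonance tunes the attraction continuously from the Bardeen-Cooper-Schrieffer (BCS) regime to a Bose-Einstein condensate (BEC) of molecules [1]. The unitary gas in between has no small parameter. Its specific heat was measured by Ku *et al.* [2], who found a peak at $T_{\rm c}$ resembling the $\lambda$-anomaly of liquid $^4$He.

Van Wyk, Tajima, Hanai and Ohashi [3] reproduced the rise of $C_V$ above $T_{\rm c}$ with the approximation of Nozières and Schmitt-Rink (NSR) [4]. They found no stable pairs at unitarity, and ascribed the rise to the entropy lost as metastable pairs accumulate. This calculation was later extended to the superfluid phase [5]. The thermodynamics near $T_{\rm c}$ has also been studied by self-consistent diagrams [6], Monte Carlo simulation [7] and the renormalization group [8]. The absence of bound states at unitarity is now a theorem for any number of atoms [9]. To our knowledge, however, no exact inequality has linked the specific heat of this gas to its population of preformed pairs.

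In this paper, we prove two such inequalities, Eqs. (13) and (17), for the full many-body problem. They show that pairs have a definite thermodynamic cost whatever their lifetime. We then use them to constrain the critical behavior on both sides of $T_{\rm c}$.

Our starting point is an equal-time version of the Lee-Yang theorem that Rayudu *et al.* proved for attractive fermions in a pairing field [10]. We give a self-contained proof of this version. It combines spin-reflection positivity [11] with a contraction argument of the kind used in Refs. [12]. The step from zeros to a Gaussian bound is due to Newman [13]. The closest precedent for our exponent inequality is Sokal's proof of Josephson's inequality for classical ferromagnets [14]. We use units with $\hbar=k_{\rm B}=1$.

## 2 Formulation

We regularize the contact interaction on a periodic cubic lattice of spacing $\ell$ and volume $V$:

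$$
H=\sum_{x,y,\sigma}h_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}-\frac{U}{\ell^3}\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}. \tag{1}
$$

Here $\hat n_{x\sigma}=c^\dagger_{x\sigma}c_{x\sigma}$, and $h$ has eigenvalues $\varepsilon_{\mathbf p}=p^2/(2m)$ in the Brillouin zone. The scattering length $a_s$ is given by

$$
\frac{m}{4\pi a_s}=-\frac1U+\int_{\rm BZ}\frac{d^3p}{(2\pi)^3}\frac1{2\varepsilon_{\mathbf p}}. \tag{2}
$$

The zero-range gas is the limit $\ell\to0$ at fixed $a_s$. The properties of $H$ that matter below are that $h$ is real and symmetric and that $U\ge0$.

The equilibrium state is $\rho_T=e^{-(H-\mu\hat N)/T}/Z$, with the same chemical potential for both spins. As in Ref. [3], $\mu(T)$ keeps $N=\langle\hat N\rangle$ fixed, and $C_V=(\partial E/\partial T)_{V,N}$.

To count pairs, we divide the box into $M$ cubic cells of side $d$, centered at $\mathbf r_i$, with an odd number of cells per edge. The length $d$ is any multiple of $\ell$, for example one of order the interparticle distance, and stays fixed as $\ell\to0$. Let $\chi_i$ be the normalized wave function that is constant in cell $i$ and zero elsewhere. We define

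$$
b_i=c_{i\downarrow}c_{i\uparrow},\qquad c_{i\sigma}=\sum_x\chi_i(x)c_{x\sigma},\qquad P_{ij}=\langle b_i^\dagger b_j\rangle. \tag{3}
$$

The $b_i$ commute with each other, $b_i^2=0$, and $[b_i,b_j^\dagger]=0$ for $i\ne j$. The eigenvalues of $P$ are

$$
N_{\mathbf q}(T)=\sum_jP_{ij}\,e^{i\mathbf q\cdot(\mathbf r_j-\mathbf r_i)}. \tag{4}
$$

Thus $N_{\mathbf q}$ is the number of pairs with this internal wave function and total momentum $\mathbf q$. It is an equal-time quantity and does not distinguish stable from metastable pairs. In the superfluid phase, $N_0$ is proportional to $V$.

All normally ordered pair correlations are generated by the polynomial

$$
\mathcal G(u,v)=\Big\langle e^{\sum_iu_ib_i^\dagger}\,e^{\sum_jv_jb_j}\Big\rangle=\sum_{|I|=|J|}u^Iv^J\langle b_I^\dagger b_J\rangle. \tag{5}
$$

Here $I$ and $J$ are sets of cells, $u^I=\prod_{i\in I}u_i$, and $b_J=\prod_{j\in J}b_j$. We need two properties of $\mathcal G$:

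**(i)** All coefficients $\langle b_I^\dagger b_J\rangle$ are non-negative.

**(ii)** If all $f_i,g_j\ge0$, then $\mathcal G(\zeta f,\zeta g)=\prod_k(1+\lambda_k\zeta^2)$ with $\lambda_k\ge0$.

*Proof of (i).* Divide $1/T$ into $L$ steps of length $\Delta\tau$. Introduce diagonal matrices $\phi_1,\dots,\phi_L$ with independent random entries $\pm s$, where $s^2=e^{\Delta\tau U/\ell^3}-1$. With $\mathbb E$ denoting their average,

$$
\mathbb E\,(1+\phi\,\hat n_{x\uparrow})(1+\phi\,\hat n_{x\downarrow})=e^{\Delta\tau U\hat n_{x\uparrow}\hat n_{x\downarrow}/\ell^3}.
$$

Set $B_l=(1+\phi_l)e^{-\Delta\tau(h-\mu)}$ and $A=B_L\cdots B_1$. Let $\Gamma(A)$ be the operator that applies $A$ to every atom. The Trotter formula gives $Z\rho_T=\lim_{L\to\infty}\mathbb E\,\Gamma(A)$.

For a fixed field, the two spins are independent and contribute equal factors. Wick's theorem gives

$$
{\rm Tr}\,[\Gamma(A)\,b_I^\dagger b_J]=\big[\det(1+A)\,\det\gamma_{JI}\big]^2,\qquad \gamma_{ji}=\chi_j^{\sf T}A(1+A)^{-1}\chi_i, \tag{6}
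$$

where $\gamma_{JI}$ is the submatrix with rows $J$ and columns $I$. Singular $1+A$ is covered by continuity. Since $A$ is real, Eq. (6) is non-negative, which proves (i).

*Proof of (ii).* Define a real matrix $K$, acting on $L+1$ single-particle vectors, by

$$
(K\psi)_0=\psi_0+\psi_L,\qquad (K\psi)_l=\psi_l-B_l\psi_{l-1}\quad(1\le l\le L).
$$

Let $Q_i$ be $\chi_i$ placed in slot $0$, and let $R_j$ be $\chi_j$ placed in slot $L$. Eliminating $\psi_1,\dots,\psi_L$ shows that $\det K=\det(1+A)$ and $\gamma_{ji}=R_j^{\sf T}K^{-1}Q_i$. With $X=\sum_iu_iQ_iQ_i^{\sf T}$ and $Y=\sum_jv_jR_jR_j^{\sf T}$, we have

$$
\mathcal D\equiv\det\begin{pmatrix}X&K\\-K^{\sf T}&Y\end{pmatrix}=(\det K)^2\det\big[1+\gamma\,{\rm diag}(u)\,\gamma^{\sf T}{\rm diag}(v)\big]. \tag{7}
$$

The Cauchy-Binet formula and Eq. (6) then give $Z\mathcal G=\lim_{L\to\infty}\mathbb E\,\mathcal D$.

Each random entry $\phi_\kappa$ enters $K$ through a single term $\phi_\kappa p_\kappa r_\kappa^{\sf T}$, with real vectors $p_\kappa$ and $r_\kappa$. For every $\kappa$, add $z_\kappa p_\kappa p_\kappa^{\sf T}$ to $X$ and $z'_\kappa r_\kappa r_\kappa^{\sf T}$ to $Y$. Also add $\delta>0$ times the identity to the whole matrix in Eq. (7).

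The three variables with a given index $\kappa$ form a perturbation of rank at most two, with coefficient matrix $\left(\begin{smallmatrix}z&\phi\\-\phi&z'\end{smallmatrix}\right)$. The determinant therefore has the form

$$
c_0+c_1z+c_2z'+c_3\phi+c_4(zz'+\phi^2),
$$

where the $c$'s depend on the other variables. Its average over $\phi=\pm s$ at $z=z'=0$ is $c_0+s^2c_4$. Hence the full average follows from the determinant with all $\phi_\kappa=0$ by making, for each $\kappa$ in turn, the replacement

$$
c_0+c_1z+c_2z'+c_4zz'\ \longrightarrow\ c_0+s^2c_4. \tag{8}
$$

Suppose that all $u_i,v_j,z_\kappa,z'_\kappa$ have non-negative real parts. The starting determinant is then nonzero, because its off-diagonal blocks form a real antisymmetric matrix and its Hermitian part is at least $\delta$.

The replacement (8) preserves this absence of zeros. To see this, fix the other variables. Setting $z=z'=0$ shows that $c_0\ne0$, which settles the case $c_4=0$. If $c_4\ne0$, both roots of $c_0+(c_1+c_2)z+c_4z^2$ have negative real parts. Their product $c_0/c_4$ cannot be a negative real number, so $c_0+s^2c_4\ne0$.

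We now put $u=\zeta f$ and $v=\zeta g$, and let $\delta\to0$ and $L\to\infty$. Since $\mathcal G(0,0)=1$, Hurwitz's theorem shows that $\mathcal G(\zeta f,\zeta g)\ne0$ for ${\rm Re}\,\zeta>0$. This polynomial is even in $\zeta$, so all its zeros are imaginary. This proves (ii). ∎

By (i), $P_{ij}\ge0$, so $N_0$ is the largest eigenvalue of $P$. In (ii), the coefficient of $\zeta^2$ is $\sum_k\lambda_k=\sum_{ij}f_iP_{ij}g_j$. Using $1+\lambda\le e^\lambda$, we obtain for any complex $f$

$$
\mathcal G(f,f^*)\le\mathcal G(|f|,|f|)\le e^{\sum_{ij}|f_i|P_{ij}|f_j|}\le e^{N_0\sum_i|f_i|^2}. \tag{9}
$$

We also need a bound on the four-point function. For $i\ne k$ and $j\ne l$, apply (ii) with $f_i=g_j=1$, $f_k=a>0$, $g_l=a'>0$, and all other entries zero. The resulting quadratic in $\zeta^2$ has real roots, so

$$
\big(P_{ij}+a'P_{il}+aP_{kj}+aa'P_{kl}\big)^2\ge4aa'\,\langle b_i^\dagger b_k^\dagger b_jb_l\rangle.
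$$

Optimizing over $aa'$ and $a/a'$ gives

$$
\langle b_i^\dagger b_k^\dagger b_jb_l\rangle\le\Big(\sqrt{P_{ij}P_{kl}}+\sqrt{P_{il}P_{kj}}\Big)^2. \tag{10}
$$

For $i=k$ or $j=l$, the left side vanishes, so Eq. (10) holds for all indices.

## 3 Specific heat in the BCS-BEC crossover region above and below $T_{\rm c}$

We compare the gas at two temperatures $0<T_2<T_1$ with the same $N$. Using $dE=T\,dS=C_V\,dT$, the relative entropy of the two states is

$$
{\rm Tr}\,\rho_{T_2}(\ln\rho_{T_2}-\ln\rho_{T_1})=S_1-S_2-\frac{E_1-E_2}{T_1}=\int_{T_2}^{T_1}C_V\Big(\frac1T-\frac1{T_1}\Big)dT. \tag{11}
$$

For one ideal Bose mode with mean occupation $x$ in the first state and $y$ in the second, the relative entropy is

$$
D(x,y)=x\ln\frac xy-(1+x)\ln\frac{1+x}{1+y}=\int_y^x\frac{x-n}{n(1+n)}\,dn. \tag{12}
$$

In an ideal Bose gas, Eq. (11) thus equals $\sum_{\mathbf q}D\big(N_{\mathbf q}(T_2),N_{\mathbf q}(T_1)\big)$. Our main result is that the interacting Fermi gas obeys

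$$
\boxed{\ \int_{T_2}^{T_1}C_V\Big(\frac1T-\frac1{T_1}\Big)dT\ \ge\sum_{\mathbf q:\ N_{\mathbf q}(T_2)>N_0(T_1)}D\big(N_{\mathbf q}(T_2),\,N_0(T_1)\big)\ } \tag{13}
$$

for all $a_s$, $N$, $V$, $\ell$ and $d$. Every pair mode that is cooled to an occupation above the previous maximum contributes as a mode of stable bosons would.

*Proof.* We first map the pairs to true bosons. The Fock space is a product of a four-dimensional space for each orbital $\chi_i$ and the space of all remaining orbitals. On the $i$th factor, define

$$
|{\rm empty}\rangle\mapsto|0\rangle|e_0\rangle,\quad b_i^\dagger|{\rm empty}\rangle\mapsto|1\rangle|e_0\rangle,\quad|\!\uparrow\rangle\mapsto|0\rangle|e_1\rangle,\quad|\!\downarrow\rangle\mapsto|0\rangle|e_2\rangle.
$$

Here $|0\rangle$ and $|1\rangle$ are number states of a boson $a_i$, and $e_0,e_1,e_2$ are orthonormal labels. Leaving the remaining orbitals unchanged, we obtain an isometry $W$ with $a_iW=Wb_i$. Normally ordered correlations of the $a_i$ in $W\rho_TW^\dagger$ therefore equal those of the $b_i$ in $\rho_T$. The isometry also preserves relative entropy.

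Let $a_{\mathbf q}$ be the normalized Fourier modes of the $a_i$, and choose numbers $\eta_{\mathbf q}\ge0$. Consider the observable

$$
O=\sum_{\mathbf q}\ln(1+\eta_{\mathbf q})\,a^\dagger_{\mathbf q}a_{\mathbf q}.
$$

Measuring $O$ cannot increase relative entropy [15]. Jensen's inequality for the distribution of outcomes then gives

$$
{\rm Tr}\,\rho_{T_2}(\ln\rho_{T_2}-\ln\rho_{T_1})\ge\langle O\rangle_{T_2}-\ln\langle e^O\rangle_{T_1}. \tag{14}
$$

Let the $f_{\mathbf q}$ be independent complex Gaussian variables of zero mean, with $\mathbb E_f|f_{\mathbf q}|^2=\eta_{\mathbf q}$. For each mode,

$$
(1+\eta)^{a^\dagger a}=\sum_n\frac{\eta^n}{n!}(a^\dagger)^na^n=\mathbb E_f\,e^{fa^\dagger}e^{f^*a}.
$$

The Fourier transform preserves $\sum|f|^2$. Writing $y=N_0(T_1)$ and using Eq. (9), we find

$$
\langle e^O\rangle_{T_1}=\mathbb E_f\,\mathcal G(f,f^*)\le\mathbb E_f\,e^{y\sum_{\mathbf q}|f_{\mathbf q}|^2}=\prod_{\mathbf q}\frac1{1-y\eta_{\mathbf q}}, \tag{15}
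$$

provided that all $y\eta_{\mathbf q}<1$. With $x_{\mathbf q}=N_{\mathbf q}(T_2)$, the right side of Eq. (14) is thus at least

$$
\sum_{\mathbf q}\big[x_{\mathbf q}\ln(1+\eta_{\mathbf q})+\ln(1-y\eta_{\mathbf q})\big]. \tag{16}
$$

Choose $\eta_{\mathbf q}=(x_{\mathbf q}-y)/[y(1+x_{\mathbf q})]$ when $x_{\mathbf q}>y$, and $\eta_{\mathbf q}=0$ otherwise. Then $y\eta_{\mathbf q}<1$, and each nonzero term of Eq. (16) equals $D(x_{\mathbf q},y)$. This proves Eq. (13). ∎

The proof works for any real symmetric $h$. In a trap, the $N_{\mathbf q}$ are replaced by the eigenvalues of $P$, and $N_0$ by the largest of them.

Within this class of Hamiltonians, the right side of Eq. (13) cannot be multiplied by any constant larger than one. Take $h=0$, $d=\ell$ and a small filling $\epsilon$. The double occupancies $x$ at $T_2$ and $y$ at $T_1$ are of order $\epsilon^2$, with $x/y\to e^{(U/\ell^3)(1/T_2-1/T_1)}>1$. Both sides of Eq. (13), per site, then equal $x\ln(x/y)-x+y+O(\epsilon^3)$.

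We next give a bound at a single temperature. Let $w_{ij}\ge0$ be a symmetric, translation-invariant kernel with $\sum_jw_{ij}=1$ and Fourier transform $w_{\mathbf q}\ge0$. A periodized Gaussian of any fixed width is an example. Then $N_w=\sum_{\mathbf q}w_{\mathbf q}N_{\mathbf q}$ counts the pairs in a momentum window around $\mathbf q=0$, and

$$
\boxed{\ C_V\ \ge\ \frac{1}{(1+3N_0)\,N_w}\left(T\frac{\partial N_w}{\partial T}\right)_{V,N}^2\ } \tag{17}
$$

This is an exact form of the mechanism proposed in Ref. [3]: a rapid increase in the number of slow pairs requires a large specific heat.

*Proof.* At fixed $N$, we have $T^2\partial_T\rho_T=\rho_T(\Theta-\langle\Theta\rangle)$ with $\Theta=H-c\hat N$. The number $c$ is such that $\Theta$ and $\hat N$ are uncorrelated, so $C_V={\rm Var}(\Theta)/T^2$. The operator $F=\sum_{ij}w_{ij}b_i^\dagger b_j$ has mean $N_w$. The Cauchy-Schwarz inequality gives

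$$
(T\partial_TN_w)^2\le C_V\,{\rm Var}(F).
$$

In $F^2=\sum w_{ij}w_{kl}\,b_i^\dagger b_jb_k^\dagger b_l$, the terms with $j\ne k$ can be normally ordered and bounded by Eq. (10). For the terms with $j=k$, we use $b_jb_j^\dagger\le1$ between $\sum_iw_{ij}b_i^\dagger$ and its adjoint. The result is

$$
{\rm Var}(F)\le\sum_{\mathbf q}w_{\mathbf q}^2N_{\mathbf q}(1+N_{\mathbf q})+2\sum_{ijkl}w_{ij}w_{kl}\sqrt{P_{ij}P_{il}P_{kl}P_{kj}}. \tag{18}
$$

Since $0\le w_{\mathbf q}\le1$, the first term is at most $(1+N_0)N_w$. Twice the square root is at most $P_{ij}P_{il}+P_{kl}P_{kj}$. Using $\sum_kw_{kl}=1$ and $\sum_lP_{il}=N_0$, the second term is at most $2N_0N_w$. This proves Eq. (17). ∎

The constants in Eqs. (13) and (17) do not depend on $V$ or $\ell$. We now pass to the infinite zero-range gas, assuming as usual that the energy density and the pair correlations have limits. We write $c_V=C_V/V$ and $t=(T-T_{\rm c})/T_{\rm c}$.

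It is useful to see how much of the familiar fluctuation enhancement Eq. (13) retains. Insert the Gaussian forms $N_{\mathbf q}(T_{\rm c})=\mathcal A/q^2$ and $N_0(T_1)=\mathcal A\xi^2\gg1$, with $\xi=\xi_0t^{-1/2}$ and $T_2=T_{\rm c}$. For large arguments, $D(x,y)\to x/y-1-\ln(x/y)$. The right side of Eq. (13), per volume, becomes

$$
\frac1{2\pi^2\xi^3}\int_0^1k^2\Big(\frac1{k^2}-1+2\ln k\Big)dk=\frac2{9\pi^2\xi^3}. \tag{19}
$$

The Gaussian specific heat $c_V=(8\pi\xi_0^3\sqrt t)^{-1}$ [16] would give $1/(6\pi\xi^3)$ on the left side, for $t\ll1$. The exact bound thus reproduces the temperature dependence of the Gaussian enhancement, with a fraction $4/(3\pi)\simeq0.42$ of its amplitude.

We can also proceed without assuming any form for $N_{\mathbf q}$. Let $\bar c_V$ be the average of $c_V$ over $[T_2,T_1]$ with weight $1/T-1/T_1$. The total weight is at most $(T_1-T_2)^2/(2T_1T_2)$. In the normal state, define the pair correlation length by

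$$
\xi^2=\frac1{6N_0}\sum_j|\mathbf r_j-\mathbf r_i|^2P_{ij}.
$$

Because $P_{ij}\ge0$ has cubic symmetry, $\cos\theta\ge1-\theta^2/2$ implies $N_{\mathbf q}\ge N_0(1-q^2\xi^2)$. This remains true if $\xi$ is increased, so we replace $\xi$ by $d/\pi$ whenever it is smaller than that. The ball $q<1/\xi$ then lies in the Brillouin zone of the cells.

Suppose that $N_0(T_2)>N_0(T_1)$, and set $k_0^2=1-N_0(T_1)/N_0(T_2)$ and $k=q\,\xi(T_2)$. Equation (12) gives $D(x,y)\ge(x-y)^2/[2x(1+x)]$ for $x>y$. Each mode with $k<k_0$ therefore contributes at least

$$
\frac{N_0(T_2)}{2[1+N_0(T_2)]}\,(k_0^2-k^2)^2
$$

to Eq. (13). Using $\int_0^{k_0}k^2(k_0^2-k^2)^2dk=8k_0^7/105$, we obtain

$$
\bar c_V\ \ge\ \frac4{105\pi^2}\,\frac{T_1T_2}{(T_1-T_2)^2}\,\frac{N_0(T_2)}{1+N_0(T_2)}\left[1-\frac{N_0(T_1)}{N_0(T_2)}\right]^{7/2}\frac1{\xi(T_2)^3}. \tag{20}
$$

Now consider a continuous transition, meaning that $N_0$ is finite for $t>0$ and diverges as $t\to0^+$. If $c_V=O(t^{-\alpha})$ and $\xi=O(t^{-\nu})$ with $\alpha,\nu\ge0$, then

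$$
3\nu\ge2-\alpha. \tag{21}
$$

To prove this, let $y_n$ be the value of $N_0$ at $t=2^{-n}$. For large $n$, we have $y_n\ge1$. Whenever $y_{n+1}>y_n$, Eq. (20) gives

$$
(1-y_n/y_{n+1})^{7/2}\le{\rm const}\times2^{-n(2-\alpha-3\nu)}.
$$

If $3\nu<2-\alpha$, it follows that $y_{n+1}/y_n\le1+{\rm const}\times\theta^n$ for some $\theta<1$. The sequence $y_n$ would then be bounded, which is a contradiction.

At unitarity, we use the standard scaling form of the pressure, $p=T^{5/2}\Phi(\mu/T)$, which also gives $E=3pV/2$ [17]. The function $\Phi$ is increasing and convex, and $N/V=T^{3/2}\Phi'$. Heating at fixed density lowers $\Phi'$, hence $\mu/T$, and hence $\Phi$. So $E/T^{5/2}$ cannot increase, and

$$
C_V\le\frac{5E}{2T}. \tag{22}
$$

This ceiling is implicit in the relation between $C_V$ and the compressibility used in Ref. [2]. It allows us to set $\alpha=0$ in Eq. (21), so that

$$
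\nu\ge\tfrac23\qquad\text{for the unitary Fermi gas at fixed density.} \tag{23}
$$

The Gaussian value $\nu=1/2$ therefore cannot persist down to $T_{\rm c}$. The value expected from XY universality is $\nu\simeq0.672$ [18]. Equation (23) comes within one percent of it, without assuming a universality class or hyperscaling.

Finally, take $T_2<T_{\rm c}<T_1$, and let $n_{\rm c}(T_2)=\lim N_0(T_2)/V$ be the density of condensed pairs in the chosen internal state. We keep only $\mathbf q=0$ in Eq. (13). Since $D(x,y)/x\to\ln(1+1/y)$ as $x\to\infty$,

$$
\bar c_V\ \ge\ \frac{2T_1T_2}{(T_1-T_2)^2}\;n_{\rm c}(T_2)\,\ln\Big[1+\frac1{N_0(T_1)}\Big]. \tag{24}
$$

This inequality connects the two sides of the anomaly. A condensate that grows quickly below $T_{\rm c}$ requires either a large specific heat or many preformed pairs above $T_{\rm c}$. At unitarity, Eq. (22) limits the specific heat, so Eq. (24) forces $N_0(T_1)$ to be large. In particular, suppose that $n_{\rm c}\propto|t|^{2\beta}$ and $N_0\propto t^{-\gamma}$. Taking $T_{1,2}=T_{\rm c}(1\pm t)$ gives the Rushbrooke-type inequality $2\beta+\gamma\ge2$ [19], to be compared with the XY value $3\nu\simeq2.015$.

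## 4 Summary

We have proved that the growth of the pair population in a spin-balanced attractive Fermi gas sets a lower bound on its specific heat. Equations (13) and (17) hold for the full Hamiltonian at all temperatures and interaction strengths, with constants independent of the cutoff. They put on an exact footing the link between preformed pairs and $C_V$ that Ref. [3] found in the NSR approximation. Equation (13) also covers the superfluid phase and trapped gases.

The lifetime of the pairs never enters. Although the unitary gas has no bound states, its pairs obey a bound given by the ideal Bose formula. In this sense, the absence of stable pairs does not separate its thermodynamics from that of a Bose system. For a continuous transition, the bound implies $3\nu\ge2-\alpha$, and scale invariance sharpens this to $\nu\ge2/3$ at unitarity.

Our inequalities bound the total specific heat in terms of the exact pair distribution. They do not determine the height of the observed peak, nor do they prove that the transition exists. One open problem is whether $N_0(T_1)$ in Eq. (13) can be replaced by $N_{\mathbf q}(T_1)$ at small $q$, which would recover the full Gaussian amplitude. Another is the extension to spin-imbalanced gases, where Eq. (6) is no longer a square.
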